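\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Supp}{Supp}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\title{\large\textbf{Bounded Klt Complements on Surfaces\\
via Multiplicities of Fibres}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Bounded klt complements on surfaces}

\subsection{Introduction}

Shokurov's theory of \textbf{complements} [Sh] looks for members of $|-nK_X|$
with mild singularities and with $n$ under control. Birkar [B] showed that, on
surfaces, a positive lower bound for the log discrepancies yields a klt
complement of bounded index. We give a short proof of his theorem, in which the
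local and the global cases both come from one elementary lemma.

The ground field is $\mathbb C$. A \emph{pair} $(X/P\in Z,B)$ consists of a
projective contraction $X\to Z$ of normal varieties, a closed point $P\in Z$,
and an $\mathbb R$-divisor $B\ge0$ with $K_X+B$ $\mathbb R$-Cartier. The base
may be replaced by a neighbourhood of $P$. The case $\dim Z=0$ is called
\emph{global} and the others \emph{local}. The pair is \emph{$\delta$-lc} if
every prime divisor on or over $X$ has log discrepancy at least $\delta$. It is
\emph{weak log Fano} (WLF) if it is lc and $-(K_X+B)$ is nef and big over $Z$.
For other terminology see [KM].

\begin{defn}[Complements]
An \emph{$(\epsilon,n)$-complement} of $K_X+B$ is a divisor $K_X+B^+$ such that,
over a neighbourhood of $P$,
\begin{description}
\item[$\diamond$] $(X,B^+)$ is $\epsilon$-lc and $n(K_X+B^+)\sim0$;
\item[$\diamond$] $nB^+\ge\lfloor(n+1)B\rfloor$.
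\end{description}
\end{defn}

\begin{conj}[Shokurov; $WC_{\delta,d,\Gamma}$]
Fix $\delta>0$, a dimension $d$ and a DCC set $\Gamma\subseteq[0,1]$. There are
$\epsilon>0$ and a finite set $\mathcal N$ such that every $\delta$-lc WLF pair
of dimension $d$ with coefficients in $\Gamma$ has an
$(\epsilon,n)$-complement with $n\in\mathcal N$.
\end{conj}

The main theorem of [B] is this conjecture for $d=2$. It is proved there
globally for $\Gamma=\{0\}$ [B, Theorem 1.7.1], and then for finite rational
$\Gamma$. It is proved locally for the standard set
$\Phi_{sm}=\{1-\frac1k\mid k\in\mathbb N\}\cup\{1\}$ [B, Theorem 1.10.1]. The
proofs use the boundedness of lc complements, the ACC for minimal log
discrepancies of surfaces with the description of their accumulation points,
and the Borisov--McKernan theorem.

Other proofs are known. The global case follows from a bound for the Picard
number of the minimal resolution. Such a bound is due to Alexeev [A]. Alexeev
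and Mori [AM] obtained the order $\delta^{-5}$, and Bie [Bie] the order
$\delta^{-3}$. The local cases have required more. G.~Chen and Han [CH] prove a
stronger theorem, for DCC coefficients, using ACC theorems and the
classification of surface singularities. B.~Chen [C2] treats all bases of
dimension at most two, by combining a lower bound for lc thresholds with
Birkar's general theorems on lc complements and Fano fibrations. The recent
preprint [O] treats finite rational $\Gamma$ in every dimension, by much heavier
methods.

The paper is arranged as follows.
\begin{enumerate}
\item In 1.2 we list the four standard facts that we quote.
\item In 1.3 we bound the multiplicities in the fibre over $P$
(\textbf{lemma \ref{main}}).
\item In 1.4 we settle all the local cases at once, by rounding the slopes of a
convex function on the dual tree of the fibre (\textbf{theorem \ref{local}}).
\item In 1.5 we settle the global case, by applying the same lemma to the
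fibres of a ruling (\textbf{theorem \ref{global}}).
\item In 1.6 an example shows what the rounding does.
\end{enumerate}

These are the results that we prove.

\begin{thm}\label{thm}
For each integer $q\ge2$ there is a positive integer $n$ with the following
property. Let $(X/P\in Z,B)$ be a $\frac1q$-lc WLF surface pair with $qB$
integral. Then, over a neighbourhood of $P$, there is $B^+\ge B$ such that
$(X,B^+)$ is klt and $n(K_X+B^+)\sim0$.
\end{thm}

See \ref{local} and \ref{global} for the proof; take the product of the two
indices found there.

\begin{cor}
$WC_{\delta,2,\Gamma}$ holds, both locally and globally, if $\Gamma=\Phi_{sm}$
or if $\Gamma$ is a finite set of rational numbers.
\end{cor}

\begin{proof}
The coefficients of $B$ lie in the finite set $\Gamma\cap[0,1-\delta]$. Apply
theorem \ref{thm} with a common denominator $q\ge\max\{2,1/\delta\}$. The log
discrepancies of $(X,B^+)$ are positive multiples of $\frac1n$, so we may take
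$\epsilon=\frac1n$. If $b$ and $b^+$ are corresponding coefficients, then $nb^+$
is an integer and $(n+1)b<nb^++1$. Hence $\lfloor(n+1)b\rfloor\le nb^+$.
\end{proof}

As in the proof of [B, Theorem 1.10.1], the condition $\delta$-lc includes the
components of $B$. The conjecture also has a variant ``in codimension two'',
which tests only exceptional divisors. For a finite rational
$\Gamma\subset[0,1)$, in particular for $B=0$, it follows by decreasing
$\delta$. We do not consider that variant for other $\Gamma$.

\begin{cor}[Alexeev]\label{bab}
Fix $\delta>0$. The projective surfaces $X$ such that $(X,B)$ is $\delta$-lc and
WLF for some $\mathbb R$-divisor $B$ form a bounded family.
\end{cor}

See the end of 1.5 for the proof.

\begin{rem}[The method and its sources]
We use no lc complements, no ACC theorem, no boundedness theorem, no canonical
bundle formula and no list of klt singularities. The new points are the
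induction in lemma \ref{main} and the rounding in 1.4. The following ideas come
from earlier work.
\begin{description}
\item[$\diamond$] The threshold bound contained in lemma \ref{main} is known, up
to constants [C1, C2]. The sharp form in [C1] is proved with Newton polygons and
Kawakita's theorem on weighted blow ups, and [C2] works with the fundamental
cycle. Separating blow ups by comparing a multiplicity with $\delta/2$ goes back
to [AM]; see also [B, 1.6].
\item[$\diamond$] Replacing the crepant boundary by one with bounded
denominators, constant along a long chain of $(-2)$-curves, is the strategy of
[B, 1.5]. The function that we round is the weight function of [MN]. Formula
\eqref{vertex} is a version of the computation of its Laplacian in [BN].
\item[$\diamond$] The global case follows the scheme of [AM], and step 2 of lemma
\ref{picard} is essentially their estimate. Counting blow ups along a ruling
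appears in [BL]. The closest argument is [Bie, Section 3], where the nodes of
the fibres are weighted by log discrepancies, and the change of weight under
blow ups of nodes is controlled by the canonical bundle formula. We weight by
multiplicities, so that there is no change to control. The gain in this case is
modest, and our numerical bound is weaker than those of [AM] and [Bie].
\end{description}
\end{rem}

\subsection{Preliminaries}

Besides the basic theory of surfaces we use the following facts.

\begin{description}
\item[Vanishing] [KMM, 1-2-5, 1-2-6]. Let $(Y,\Theta)$ be klt, $g\colon Y\to Z$
projective, and $D$ a Cartier divisor with $D-(K_Y+\Theta)$ nef and big over
$Z$. Then $R^ig_*\mathcal O_Y(D)=0$ for $i>0$.

\item[Rational fibres] Let $g\colon Y\to Z$ be a contraction of a smooth surface
with $R^1g_*\mathcal O_Y=0$, and let $g^{-1}(P)$ be a curve. A Cartier divisor
of non-negative degree on each component of $g^{-1}(P)$ is free over a
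neighbourhood of $P$ [Li, Theorem 12.1]. If $g$ is birational, these components
are smooth rational curves forming a simple normal crossing (snc) tree
[Br, Lemma 1.3], and the fundamental cycle $F$ satisfies $(K_Y+F)\cdot F=-2$
[Ar, Theorem 3]. Here $F$ is the smallest non-zero effective integral cycle
over $P$ of non-positive degree on every component.

\item[Inversion of adjunction] [KM, Theorem 5.50]. Let $E$ be a smooth curve on
a smooth surface $Y$, let $p\in E$, and let $\Theta\ge0$ be a $\mathbb Q$-divisor
not containing $E$. If $(\Theta\cdot E)_p\le1$, then $(Y,E+\Theta)$ is lc near
$p$.

\item[Effective freeness] [Ko, Theorem 1.1]. There is an absolute constant
$c\in\mathbb N$ such that $|cL|$ is free whenever $(Y,\Theta)$ is a projective
klt surface pair, $L$ is a nef Cartier divisor, and $L-(K_Y+\Theta)$ is nef and
big.
\end{description}

In the first and last facts $\Theta$ may have real coefficients, by the usual
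perturbation.

From now on $q\ge2$ is an integer and $(X/P\in Z,B)$ is a $\frac1q$-lc WLF
surface pair. We assume that $qB$ is integral only where we say so. Write $a(E)$
for the log discrepancy of $E$ with respect to $(X,B)$. Let $\pi\colon W\to X$
be the minimal resolution and put
\[
K_W+\Delta=\pi^*(K_X+B).
\]
Since $K_W$ is nef over $X$, we have $\Delta\ge0$. Thus
\begin{equation}\label{range}
\tfrac1q\le a(C)\le1\qquad\text{for every curve $C$ on $W$.}
\end{equation}

\begin{lem}\label{bertini}
Let $n\ge2$. Suppose that $\Delta'\ge\Delta$, that $(W,\Delta')$ is klt, and
that $-n(K_W+\Delta')$ is Cartier and free over $Z$. Then the conclusion of
theorem \ref{thm} holds for $(X,B)$ with this $n$.
\end{lem}

\begin{proof}
Take $Z$ affine and a general $D\in|-n(K_W+\Delta')|$. Put
$\Delta^+=\Delta'+\frac1nD$ and $B^+=\pi_*\Delta^+\ge B$. By Bertini's theorem
$(W,\Delta^+)$ is klt. The divisors $n(K_W+\Delta^+)$ and $n(K_X+B^+)$ are
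defined by the same rational function. So $K_W+\Delta^+=\pi^*(K_X+B^+)$, and
$(X,B^+)$ is klt.
\end{proof}

\subsection{The main lemma}

In this subsection $\dim Z>0$ and the fibre of $W\to Z$ over $P$ is a curve. A
curve is \emph{vertical} if it maps to a point of $Z$. Let $\Delta^h$ be the
part of $\Delta$ which is not vertical. By vanishing, the first direct image of
$\mathcal O_W$ on $Z$ is zero.

We factor $W\to Z$ through a smooth surface $S$ and choose a cycle $F$ on $S$.
\begin{description}
\item[$\diamond$] If $Z$ is a curve, the general fibre is $\mathbb P^1$. Let
$S\to Z$ be a $\mathbb P^1$-bundle obtained from $W$ by contracting vertical
$(-1)$-curves, and let $F$ be its fibre over $P$.
\item[$\diamond$] If $Z$ is a surface, shrink it so that $W\to Z$ is an
isomorphism away from $P$. Let $S$ be the minimal resolution if $P$ is singular,
and the blow up of $P$ otherwise. Let $F$ be the fundamental cycle.
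\end{description}
In both cases $\Supp F$ is the whole fibre, $(K_S+F)\cdot F=-2$, and
$F\cdot E\le0$ for every vertical curve $E$.

A \emph{model} is a surface $Y$ obtained from $S$ by a sequence of point blow
ups; for example, $W$ is a model. On a model the curves over $P$ form an snc
tree of smooth rational curves. Let $F_Y$ be the pullback of $F$. The
\emph{multiplicity} $m(E)$ of a curve $E$ is its coefficient in $F_Y$. Put
\[
M_Y=-K_Y-\sum_{E\subset Y\text{ vertical}}(1-a(E))E .
\]
These divisors are compatible with pushforward. If $Y$ dominates $W$, then $M_Y$
is the pullback of $-(K_W+\Delta)$ plus the strict transform of $\Delta^h$, so it
is nef over $Z$. By the projection formula, $M_Y$ is nef over $Z$ on every model,
and
\begin{equation}\label{degree}
M_Y\cdot F_Y=M_S\cdot F
=2+\sum_{E\subset\Supp F}\bigl(m(E)-1+a(E)\bigr)\,E\cdot F\le2 .
\end{equation}

Let $\phi\colon Y'\to Y$ be the blow up of a point on a vertical curve, with
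exceptional curve $E$. As in [B], we call it \emph{double} if the point lies on
two vertical curves $E',E''$, and \emph{single} if it lies on only one, $E'$. For
a single blow up we set $a(E'')=1$ and $m(E'')=0$. Put
$\mu=M_{Y'}\cdot E\ge0$, so that $M_{Y'}=\phi^*M_Y-\mu E$. Comparing
coefficients of $E$ gives
\begin{equation}\label{blowup}
a(E)=a(E')+a(E'')-\mu,\qquad m(E)=m(E')+m(E'').
\end{equation}

The next lemma is classical. We recall a proof.

\begin{lem}\label{six}
The coefficients of $F$ on $S$ are at most $6$.
\end{lem}

\begin{proof}
We may assume that $P$ is a singular point of a surface, as $F$ is reduced
otherwise. The components $E_i$ of $F$ then have $e_i=-E_i^2\ge2$. Let $C$ be
the matrix $(-E_i\cdot E_j)$ with its diagonal entries replaced by $2$. We claim
that $C$ is positive definite. This is clear if all $e_i=2$. Otherwise put
$b_i=1-a(E_i)\ge0$. The inequality $M_S\cdot E_i\ge0$ reads
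$(Cb)_i\ge(e_i-2)a(E_i)$. By Perron--Frobenius, the least eigenvalue $\lambda$ of
$C$ has an eigenvector $v$ with positive entries. Then
$\lambda\,v\cdot b=v\cdot Cb>0$, so $\lambda>0$.

Hence $C$ is a Cartan matrix of type $A$, $D$ or $E$. Its highest root $u$ has
$Cu\ge0$ and $1\le u_i\le6$. The cycle $\sum u_iE_i$ has non-positive degree on
every $E_i$, so $F\le\sum u_iE_i$.
\end{proof}

\begin{lem}[The main lemma]\label{main}
Put $R=8q^2$. Every curve $E$ over $P$, on any model, satisfies
\[
a(E)\ge\frac1{2q}+\frac{m(E)}R .
\]
In particular $(W,\Delta+\frac1RF_W)$ is klt, and $m(E)\le R$ for all $E$ on $W$.
\end{lem}

\begin{proof}
We use induction on the number of blow ups. If $m(E)\le4q$, the right side is at
most $\frac1q$ and there is nothing to prove. By lemma \ref{six} this covers the
curves on $S$. Now let $E$ be the exceptional curve of a blow up, with $m(E)>4q$.
Nefness and \eqref{degree} give $m(E)\mu\le2$, so $\mu<\frac1{2q}$. The
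inequality holds for $E'$ and $E''$, also when $a(E'')=1$ and $m(E'')=0$. By
\eqref{blowup},
\[
a(E)\ge\Bigl(\frac1{2q}+\frac{m(E')}R\Bigr)
+\Bigl(\frac1{2q}+\frac{m(E'')}R\Bigr)-\frac1{2q}
=\frac1{2q}+\frac{m(E)}R .
\]
Every divisor over $W$ which maps to $P$ appears on some model. This gives the
klt assertion, and \eqref{range} gives the last one.
\end{proof}

\subsection{Local case}

\begin{thm}\label{local}
Theorem \ref{thm} holds when $\dim Z>0$, with $n=N(R!)^2$, where $R=8q^2$ and
$N=4qR$.
\end{thm}

\textbf{Strategy of the proof:} The function $a/m$ is convex on the dual tree of
the fibre, and the main lemma keeps its minimum away from zero. We lower the
minimum slightly and round all slopes to multiples of $\frac1N$. Small slopes are
rounded towards zero, so that the function cannot drift upwards along a long
chain.

\begin{proof}
If $W\to Z$ is an isomorphism over $P$, take $B^+=B$. Otherwise we are in the
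setting of 1.3. Shrink $Z$ so that all vertical components of $\Delta$ lie over
$P$. The curves contracted by $\pi$ are vertical, so $q\Delta^h$ is integral.

Let $E_i$ be the curves on $W$ over $P$. Write $j\sim i$ if $E_j$ and $E_i$ are
distinct and meet. Put
\begin{gather*}
a_i=a(E_i),\qquad m_i=m(E_i),\qquad x_i=a_i/m_i,\\
\beta_i=\Delta^h\cdot E_i\in\tfrac1q\mathbb Z_{\ge0},\qquad
h_i=-F_W\cdot E_i\in\mathbb Z_{\ge0}.
\end{gather*}
By lemma \ref{main} and \eqref{range}, $m_i\le R$ and $\frac1R<x_i\le1$. Give
the edge $ij$ of the dual tree the \emph{length} $1/(m_im_j)$. The \emph{slope}
of $x$ from $i$ to $j$ is then
\[
s_{ij}=m_im_j(x_j-x_i)=-s_{ji}.
\]

\begin{enumerate}
\item \emph{Convexity.} In $\Delta+x_iF_W$ the curve $E_i$ has coefficient $1$,
and a neighbour $E_j$ has coefficient $1-s_{ij}/m_i$. By adjunction, the
inequality $(K_W+\Delta)\cdot E_i\le0$ is therefore equivalent to
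\begin{equation}\label{vertex}
\sum_{j\sim i}(m_i-s_{ij})+m_i\beta_i+h_im_ix_i\le2m_i .
\end{equation}
By \eqref{range},
\[
m_i-s_{ij}=m_i(1-a_j)+m_ja_i\ge\tfrac1q ,
\]
and each of the last two terms on the left of \eqref{vertex} is either $0$ or at
least $\frac1q$. In particular
\begin{equation}\label{convex}
s_{ij}+s_{ik}\ge0\qquad\text{for distinct neighbours $j,k$ of $i$.}
\end{equation}
Take as the root of the tree a vertex $0$ at which $x$ is smallest. The slopes
leaving $0$ are non-negative. By \eqref{convex} and induction, so is every slope
directed away from $0$.

\item \emph{Rounding.} For real $s$, let $\sigma(s)$ be $s$ rounded to a multiple
of $\frac1N$: towards zero if $|s|<\frac1{2q}$, and away from zero otherwise.
Since $\frac1{2q}\in\frac1N\mathbb Z$, the function $\sigma$ is non-decreasing.
It is odd, and
\[
|\sigma(s)-s|<\tfrac1N,\qquad|\sigma(s)|\le\bigl(1+\tfrac{2q}N\bigr)|s| .
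\]
As the graph is a tree, there is a unique function $x'$ with slopes
$s'_{ij}=\sigma(s_{ij})$ and with
\[
x'_0=\frac{\lfloor Nx_0\rfloor-3q}N .
\]
We have $x'_0>0$ because $Nx_0>4q$. Summing along the path from $0$ to $i$ gives
\[
0\le x'_i-x'_0\le\bigl(1+\tfrac{2q}N\bigr)(x_i-x_0)\le x_i-x_0+\tfrac{2q}N .
\]
Hence
\begin{equation}\label{bounds}
0<x'_i\le x_i-\tfrac1N\qquad\text{for all $i$.}
\end{equation}
Near the root at most one slope is involved, so
\begin{equation}\label{root}
x'_j\ge x_j-\tfrac{3q+2}N\ge x_j-\tfrac1R\qquad\text{if $j=0$ or $j\sim0$.}
\end{equation}
Define
\[
\Delta'=\Delta^h+\sum_i(1-m_ix'_i)E_i .
\]
By \eqref{bounds}, $\Delta'\ge\Delta$. Each $m_im_j$ divides $(R!)^2$, so
$n\Delta'$ is integral.

\item \emph{We have $(K_W+\Delta')\cdot E_i\le0$ for all $i$.} By the computation
in step 1, we must prove \eqref{vertex} with $s',x'$ in place of $s,x$.

Suppose first that two of the slopes leaving $i$, say $s_{ij}$ and $s_{ik}$, are
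less than $\frac1{2q}$. Their terms in \eqref{vertex} add up to more than
$2m_i-\frac1q$. So $i$ has no other neighbour, and $\beta_i=h_i=0$. The required
inequality is then $\sigma(s_{ij})+\sigma(s_{ik})\ge0$. It follows from
\eqref{convex}, as $\sigma$ is odd and non-decreasing.

Otherwise the rounding decreases at most one slope leaving $i$. So the sum over
$j$ in \eqref{vertex} grows by less than $\frac1N$. If $h_i\ge1$, the last term
drops by at least $\frac1N$ by \eqref{bounds}, and we are done. If $h_i=0$, the
new left side is a multiple of $\frac1N$ which is less than $2m_i+\frac1N$. So it
is at most $2m_i$.

\item \emph{The pair $(W,\Delta')$ is klt at each point $p$ over $P$.} If
$p\in E_0$, then $\Delta'\le\Delta+\frac1RF_W$ near $p$ by \eqref{root}, and
lemma \ref{main} applies.

If $p\notin E_0$, let $E_i$ be the component through $p$ nearest to the root, and
let $k$ be the next vertex on the path from $i$ to $0$. Then $p\notin E_k$ and
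$s'_{ik}\le0$. Near $p$ we have $\Delta'+x'_iF_W=E_i+\Theta$, where
\[
\Theta=\Delta^h+\sum_{j\sim i,\ j\ne k}\bigl(1-s'_{ij}/m_i\bigr)E_j .
\]
This divisor is effective, since $s_{ij}\le m_i$ implies $s'_{ij}\le m_i$. In the
inequality proved in step 3, the term of $k$ is at least $m_i$. Therefore
$\Theta\cdot E_i\le1$, and $(W,\Delta'+x'_iF_W)$ is lc near $p$ by inversion of
adjunction. As $x'_i>0$, no non-klt centre of $(W,\Delta')$ through $p$ lies in
$\Supp F_W$. Off $\Supp F_W$ we have $\Delta'=\Delta$, so there is no other such
centre either.

\item Shrink $Z$. By step 4, $(W,\Delta')$ is klt. By steps 2 and 3 and the fact
on rational fibres, $-n(K_W+\Delta')$ is Cartier and free over $Z$. Now apply
lemma \ref{bertini}.\qedhere
\end{enumerate}
\end{proof}

\subsection{Global case}

Here $Z$ is a point. No rounding is needed, because the dual trees of the fibres
of a ruling have bounded total length.

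\begin{lem}\label{picard}
Every curve $C$ on $W$ has $C^2\ge-2q$, and $\rho(W)\le\rho_0:=2+8q^3R^2$.
\end{lem}

\begin{proof}
\begin{enumerate}
\item The first assertion follows from
\[
0\ge(K_W+\Delta)\cdot C\ge(K_W+C)\cdot C-a(C)\,C^2\ge-2-a(C)\,C^2 .
\]
For the second we may assume that $W\ne\mathbb P^2$. Since $-K_W$ is big, $W$ is
obtained by $\rho(W)-2$ blow ups from a $\mathbb P^1$-bundle $S$ over a smooth
projective curve $T$. We apply 1.3 to the pair $(W,\Delta)$ over $T$, at every
point of $T$. Thus $m(E)$ now denotes the multiplicity of a vertical curve in its
own fibre.

\item \emph{There are at most $8q^3$ single blow ups.} The divisor $-M_S$ is
$K_S$ plus a non-negative combination of fibres, so $M_S^2\le K_S^2\le8$. Write
$\Delta^h=\sum b_CC$. Intersecting with a general fibre gives $\sum b_C\le2$. As
$M_W-\Delta^h=-(K_W+\Delta)$ is nef,
\[
M_W^2\ge(\Delta^h)^2\ge\sum b_C^2\,C^2\ge-4q .
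\]
Each blow up lowers $M^2$ by $\mu^2$, so $\sum\mu^2\le8+4q\le8q$. By
\eqref{blowup} and \eqref{range}, a single blow up has
$\mu=a(E')+1-a(E)\ge\frac1q$. This proves the claim.

\item As in 1.4, give an edge joining curves of multiplicities $m$ and $m'$ the
length $1/(mm')$. On $S$ the fibres have no edges, and each blow up raises the
number of edges by one. A single blow up adds at most $1$ to the total length. A
double blow up does not change it, because
\[
\frac1{m(m+m')}+\frac1{(m+m')m'}=\frac1{mm'} .
\]
So $W$ has $\rho(W)-2$ edges, of total length at most $8q^3$. By lemma \ref{main}
each has length at least $R^{-2}$.\qedhere
\end{enumerate}
\end{proof}

Consider any set of curves on $W$ with negative definite intersection matrix. It
has at most $\rho_0$ members. By Hadamard's inequality, its determinant has
absolute value at most $(2q)^{\rho_0}$. Hence the determinant divides
\[
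I:=\bigl((2q)^{\rho_0}\bigr)!\,.
\]

\begin{thm}\label{global}
Theorem \ref{thm} holds when $\dim Z=0$, with $n=cqI$.
\end{thm}

\begin{proof}
The coefficients of $\Delta$ along the $\pi$-exceptional curves $E$ are
determined by the equations $(K_W+\Delta)\cdot E=0$. Since $qB$ is integral,
Cramer's rule shows that $L=-qI(K_W+\Delta)$ is integral. Both $L$ and
$L-(K_W+\Delta)$ are nef and big, so $|cL|$ is free. Apply lemma \ref{bertini}
with $\Delta'=\Delta$.
\end{proof}

This completes the proof of theorem \ref{thm}. Lemma \ref{picard} holds for real
$B$, and the boundedness of the surfaces follows from it by standard arguments.

\begin{proof}[Proof of corollary \ref{bab}]
Fix $q\ge\max\{2,1/\delta\}$. Vanishing gives $H^1(W,\mathcal O_W)=0$. By lemma
\ref{picard}, $W$ is $\mathbb P^2$ or is obtained from some $\mathbb F_e$ with
$e\le2q$ by at most $\rho_0$ blow ups. These surfaces lie in finitely many smooth
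projective families. So $W$ has an ample divisor $A$ with $|A\cdot K_W|$ bounded.

Add to $A$ the effective $\pi$-exceptional $\mathbb Q$-divisor which makes the
sum $A'$ orthogonal to all $\pi$-exceptional curves. Then $IA'$ is integral. By
the fact on rational fibres it is trivial near each fibre of $\pi$. So
$IA'=\pi^*H$ for a Cartier divisor $H$, which is ample by Nakai's criterion.

Let $G$ be the nef part of the Zariski decomposition of $-K_W$. It is big and
$IG$ is integral, so $G^2\ge I^{-2}$. A $\pi$-exceptional curve $E$ either lies in
the negative part or satisfies $G\cdot E\le-K_W\cdot E\le0$. In both cases
$G\cdot E=0$. The Hodge index theorem now gives
\[
(A')^2\,G^2\le(A'\cdot G)^2=(A\cdot G)^2\le(A\cdot K_W)^2 .
\]
Thus $H^2$ is bounded. The system $|cH|$ is free, and
$H^1(X,\mathcal O_X(cH))=H^2(X,\mathcal O_X)=0$. By Castelnuovo--Mumford
regularity, $3cH$ is very ample [La, Example 1.8.22]. So $X$ has a projective
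embedding of bounded degree.
\end{proof}

\subsection{An example}

\begin{exa}
The following singularity is taken from [B, 1.9]. Let $X=Z$ and $B=0$. Suppose
that the minimal resolution of $P$ is a chain of $r$ curves with
self-intersections $-3,-2,\dots,-2,-4$. All $m_i$ equal $1$. With
$t=\frac1{6r-1}$, the numbers $a_i$ fall from $\frac{1-t}2$ to $\frac{1+t}3$ in
steps of $t$. So $X$ is $\frac13$-lc, while the index of $K_X$ is unbounded as
$r$ grows. Unlike in the global case, we cannot take $\Delta'=\Delta$.

For $q=3$ we have $N=864$. Once $t<\frac1N$, every slope is rounded to zero and
$x'$ is the constant $\frac{31}{96}$. Thus $\Delta'=\frac{65}{96}\sum E_i$,
however long the chain is.
\end{exa}

\section{List of notation and terminology}

\begin{tabular}{lp{10cm}}
\textbf{WLF} & Lc, with $-(K_X+B)$ nef and big over $Z$.\\
$\Phi_{sm}$ & The numbers $1-\frac1k$ for $k\in\mathbb N$, together with $1$.\\
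$(W,\Delta)$ & The minimal resolution of $X$ with its crepant boundary.\\
$a(E)$ & The log discrepancy of $E$ with respect to $(X,B)$.\\
$S$, $F$ & The starting model, and its fibre or fundamental cycle.\\
$m(E)$ & The coefficient of $E$ in the pullback of $F$.\\
$M_Y$ & $-K_Y$ minus the vertical part of the crepant boundary.\\
$\mu$ & The degree of $M$ on the exceptional curve of a blow up.\\
$R$, $N$ & The constants $8q^2$ and $32q^3$.
\end{tabular}

\section{References}

\begin{description}
\item[{[A]}] V. Alexeev; \emph{Boundedness and $K^2$ for log surfaces.}
Internat. J. Math. 5 (1994), 779--810.

\item[{[AM]}] V. Alexeev, S. Mori; \emph{Bounding singular surfaces of general
type.} Algebra, arithmetic and geometry with applications, 143--174, Springer,
2004.

\item[{[Ar]}] M. Artin; \emph{On isolated rational singularities of surfaces.}
Amer. J. Math. 88 (1966), 129--136.

\item[{[BN]}] M. Baker, J. Nicaise; \emph{Weight functions on Berkovich curves.}
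arXiv:1506.01263.

\item[{[Bie]}] P. Bie; \emph{Sharp quadratic bounds for anticanonical volumes of
weak Fano surfaces.} arXiv:2609.06845, version of October 2026.

\item[{[B]}] C. Birkar; \emph{Boundedness of $\epsilon$-log canonical complements
on surfaces.} arXiv:math/0409254.

\item[{[BL]}] C. Birkar, S.-J. Lee; \emph{A Picard rank bound for base surfaces
of elliptic Calabi--Yau 3-folds.} arXiv:2507.06317.

\item[{[Br]}] E. Brieskorn; \emph{Rationale Singularit\"aten komplexer
Fl\"achen.} Invent. Math. 4 (1968), 336--358.

\item[{[C1]}] B. Chen; \emph{Optimal bound for singularities on Fano type
fibrations of relative dimension one.} arXiv:2210.08469.

\item[{[C2]}] B. Chen; \emph{Boundedness of klt complements on Fano fibrations
over surfaces.} arXiv:2403.01154.

\item[{[CH]}] G. Chen, J. Han; \emph{Boundedness of $(\epsilon,n)$-complements
for surfaces.} Adv. Math. 383 (2021); arXiv:2002.02246.

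\item[{[KMM]}] Y. Kawamata, K. Matsuda, K. Matsuki; \emph{Introduction to the
minimal model problem.} Adv. Stud. Pure Math. 10 (1987), 283--360.

\item[{[Ko]}] J. Koll\'ar; \emph{Effective base point freeness.} Math. Ann. 296
(1993), 595--605.

\item[{[KM]}] J. Koll\'ar, S. Mori; \emph{Birational geometry of algebraic
varieties.} Cambridge University Press, 1998.

\item[{[La]}] R. Lazarsfeld; \emph{Positivity in algebraic geometry I.} Springer,
2004.

\item[{[Li]}] J. Lipman; \emph{Rational singularities, with applications to
algebraic surfaces and unique factorization.} Publ. Math. IH\'ES 36 (1969),
195--279.

\item[{[MN]}] M. Musta\c{t}\u{a}, J. Nicaise; \emph{Weight functions on
non-archimedean analytic spaces and the Kontsevich--Soibelman skeleton.}
arXiv:1212.6328.

\item[{[O]}] OpenAI; \emph{Bounded klt complements for Fano contractions.}
Preprint, September 2026, \texttt{github.com/openai/math}.

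\item[{[Sh]}] V.V. Shokurov; \emph{Complements on surfaces.} J. Math. Sci. (New
York) 102 (2000), 3876--3932.
\end{description}

\end{document}
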